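# Entanglement entropies of many intervals for the massless scalar field on a segment with mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the integer Rényi entropies of any finite union of intervals for the massless compact boson on a segment, at any radius and any temperature. Each end carries a Dirichlet or a Neumann boundary condition, chosen independently. The result is a Siegel theta function divided by a product of determinants of contour integrals, and it also gives the moments of the partial transpose. For the ground state with mixed boundary conditions we find closed forms for an interval attached to the boundary, for every Rényi index, and for the second Rényi entropy of a detached interval. In the decompactification regime we perform the replica limit and write the entanglement entropy as a single integral.

## 1 Introduction

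A physical boundary leaves a universal imprint on the entanglement of a critical chain. This imprint is recorded by the Rényi entropies of a region $A$,

$$S_A^{(n)}=\frac{1}{1-n}\log \mathrm{Tr}\,\rho_A^n \tag{1.1}$$

and by their limit $n\to1$, the entanglement entropy $S_A$. For integer $n$, $\mathrm{Tr}\,\rho_A^n$ is a correlator of branch point twist fields [1]. In the ground state of a boundary conformal field theory (BCFT) with the same boundary condition (b.c.) at both ends, an interval attached to the boundary detects only the central charge and the boundary entropy [2]. Much more of the theory enters if one detaches the interval, adds further intervals, raises the temperature or changes one of the two b.c.

The compact boson, which describes Luttinger liquids, is the natural model in which to study this. Without boundaries, its Rényi entropies are known for several intervals on the line [3, 4] and on the torus [5]. With boundaries and identical b.c., the following results are available.

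- Bastianello [6] treated the Dirichlet ground state implicitly, through linear integral equations.
- Estienne, Ikhlef, Rotaru and Tonni [7] found explicit formulas for one detached interval in the ground state, extending the case $n=2$ of [8].
- Estienne, Ikhlef and Rossboth [9] solved the problem at finite temperature for one interval attached to the boundary.
- Du [10] treated two intervals on the half line for the non-compact field in its ground state.

Less is known for mixed b.c. An interval attached to the boundary was studied in [11], for $n=2,3$ at the free fermion radius, and in [12] for other models. Mixed b.c., finite temperature and many intervals are all listed as open problems in [7]. A companion paper on mixed b.c. is announced in [9], but to our knowledge it has not appeared.

In this manuscript we solve these three problems together. The main result, (2.12), holds for any number of intervals, attached or not, at any temperature and radius, and for any pair of Dirichlet or Neumann b.c. It contains the compact boson formulas of [7] and [9] as special cases. For the non-compact field we also obtain the entanglement entropy, (2.16).

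We use the stress tensor method of [13], which was extended to many twist fields on the torus in [14] and applied on the annulus in [15]. The integrals that appear are those of a $c=-2$ ghost system, whose relation to twist fields goes back to [16]. Our inputs are the standard ones of BCFT: the replica path integral, the conformal Ward identity, the boundary expansion of the twist field and T-duality.

The results are stated in Sec. 2 and derived in Sec. 3. In Sec. 4 we work out special cases and compare them with the literature, and Sec. 5 contains our conclusions. The technical steps are in Appendices A–D.

## 2 BCFT expressions for the entanglement entropies

### 2.1 Many intervals on the segment

We consider the action

$$S[\phi]=\frac1{8\pi}\int(\nabla\phi)^2\,dx\,dt,\qquad \phi\sim\phi+2\pi R \tag{2.1}$$

on $0<x<L$, at inverse temperature $\beta$. At $x=0$ we impose $\phi=0$. At $x=L$ we impose either $\partial_x\phi=0$ (case DN) or $\phi=2\pi R\delta$ with $\delta$ real (case DD). T-duality exchanges Dirichlet and Neumann b.c., so the cases ND and NN follow by replacing $R$ with $2/R$. In the NN case $\delta$ is the difference of the Wilson lines.

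Let $0<x_1<\dots<x_M<L$ be the entangling points. We set $x_0=0$, $x_{M+1}=L$ and $I_j=(x_j,x_{j+1})$. The region $A$ is specified by the labels $\sigma_j=1$ if $I_j\subset A$ and $\sigma_j=0$ otherwise.

We also allow $\sigma_j=-1$ on a part $A_2$ of $A$ that shares no endpoint with the rest of $A$. This reverses the gluing of the replicas on $A_2$ and replaces $\rho_A$ with its partial transpose $\rho_A^{T_2}$ [17]. In all cases $|\sigma_j-\sigma_{j-1}|=1$.

The moments read

$$\mathrm{Tr}\,\rho_A^n=\big(C_n\,\epsilon^{\Delta_n}\big)^M\,\mathcal K_n(x_1,\dots,x_M),\qquad \Delta_n=\frac1{12}\Big(n-\frac1n\Big) \tag{2.2}$$

where $\epsilon$ is the UV cutoff, $C_n$ is non-universal and $\mathcal K_n$ is the correlator of $M$ twist fields on the annulus. When the twist fields are normalised by their bulk two-point function, their boundary expansion gives [1, 7, 9]

$$\mathcal K_n\simeq\frac{g_{\rm D}^{\,1-n}}{(2x_1)^{\Delta_n}}\;\mathcal K_n^{\circ}\quad\text{as } x_1\to0,\qquad g_{\rm D}=R^{-1/2}. \tag{2.3}$$

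The symbol $\circ$ refers to the configuration in which $x_1$ is removed and $I_1$ extends to the boundary.

### 2.2 Entanglement entropies for the compact boson

Let $\theta_1,\theta_4$ be the Jacobi theta functions with nome $q=e^{-\pi\beta/(2L)}$, and define

$$E(z)=\frac{2L}{\pi}\,\frac{\theta_1\big(\frac{\pi z}{2L}\big)}{\theta_1'(0)},\qquad 
\vartheta(z)=\begin{cases}\theta_4\big(\frac{\pi z}{2L}\big)/\theta_4(0)&\text{DN}\\ E(z)&\text{DD.}\end{cases} \tag{2.4}$$

We work in the strip $0<\mathrm{Im}\,z<\beta$, with the branch of $\log E$ that is real on $(0,2L)$. Values on the edges of the strip are limits from its interior.

Fix $0<a<1$ and set $\lambda_j=e^{2\pi i a\sigma_j}$. Let $p_j=a$ if $\sigma_j<\sigma_{j-1}$, and $p_j=1-a$ otherwise. To the $2M$ points $e\in\{\pm x_j\}$ we assign the exponents $p_e=p_j$ for $e=x_j$ and $p_e=1-p_j$ for $e=-x_j$. We introduce

$$h(z)=\prod_e E(z-e)^{-p_e},\qquad X=\sum_e p_e\,e+2La\,\sigma_M \tag{2.5}$$

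$$\Psi(y_1,\dots,y_M)=\vartheta\Big(\sum_j y_j-X\Big)\prod_{j<l}E(y_l-y_j)\prod_j h(y_j). \tag{2.6}$$

Choose generic points $b=(b_1,\dots,b_M)$. Let $f_l(z)$ be the function obtained from $\Psi(b)$ by replacing $b_l$ with $z$ and dividing by $\Psi(b)$. Appendix A shows that $\Psi(y)=\Psi(b)\det[f_l(y_j)]$.

For $f$ in the span of $f_1,\dots,f_M$ we define

$$J_j(f)=\int_{-x}^{x}\big[f(y+i\beta)-\lambda_jf(y)\big]dy\quad(x\in I_j),\qquad 
Q_j(f)=i\lambda_j\int_{I_j}\big[f(y)-f(-y)\big]dy. \tag{2.7}$$

The first integral does not depend on the choice of $x\in I_j$. The periods and their normalisation constants are, for $1\le j\le M$,

$$\mathcal A_j=J_j,\qquad \mathcal B_j=Q_j,\qquad \kappa_j=2\pi i\lambda_j \tag{2.8}$$

with one exception. In the DD case, for $j=M$, we take

$$\mathcal A_M(f)=\int_{-L}^{L}f(y)\,dy,\qquad 
\mathcal B_M(f)=(1-\lambda_M^{-1})\,Q_M(f)+2\int_0^\beta f(L+it)\,dt,\qquad 
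\kappa_M=2L\,e^{i\pi a\sigma_M}. \tag{2.9}$$

From the $M\times M$ matrices $\boldsymbol A_{jl}=\mathcal A_j(f_l)$ and $\boldsymbol B_{jl}=\mathcal B_j(f_l)$ we construct

$$\boldsymbol\Omega_a=\boldsymbol B\boldsymbol A^{-1} \tag{2.10}$$

$$\mathcal D_a=\frac{e^{i\pi\sum_j(j-1)p_j}}{\kappa_1\cdots\kappa_M}\;\prod_{e<e'}E(e'-e)^{p_ep_{e'}}\;\Psi(b)\det\boldsymbol A . \tag{2.11}$$

Neither depends on $b$. In particular $\Psi(b)\det\boldsymbol A=(\mathcal A_1\otimes\dots\otimes\mathcal A_M)\Psi$, where $\mathcal A_j$ acts on $y_j$. We will see that $\boldsymbol\Omega_a$ is Hermitian and positive definite, and that $\mathcal D_a=\mathcal D_{1-a}>0$.

Our main result is that, for every integer $n\ge2$,

$$\boxed{\;\mathcal K_n=R^{M(n-1)/2}\;\frac{\Theta_n}{\sqrt{\prod_{k=1}^{n-1}\mathcal D_{k/n}}}\;} \tag{2.12}$$

To define $\Theta_n$, let $\Lambda=\{m\in\mathbb Z^n:\sum_\nu m_\nu=0\}$ and $\hat m(k)=n^{-1/2}\sum_\nu e^{-2\pi ik\nu/n}m_\nu$. For mixed b.c.,

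$$\Theta_n=\sum_{m_1,\dots,m_M\in\Lambda}\exp\Big[-\frac{\pi R^2}{2}\sum_{k=1}^{n-1}\hat{\boldsymbol m}(k)^\dagger\,\boldsymbol\Omega_{k/n}\,\hat{\boldsymbol m}(k)\Big] \tag{2.13}$$

where $\hat{\boldsymbol m}=(\hat m_1,\dots,\hat m_M)$. This is a Siegel theta function of genus $M(n-1)$. In the DD case,

$$\Theta_n=\frac1{z_\beta^{\,n}}\sum_{\substack{m_1,\dots,m_{M-1}\in\Lambda\\ w\in\mathbb Z^n}}\exp\Big[-\frac{\pi R^2}{2}\Big(\sum_{k=1}^{n-1}\hat{\boldsymbol m}(k)^\dagger\,\boldsymbol\Omega_{k/n}\,\hat{\boldsymbol m}(k)+\frac{\beta}{nL}\Big(n\delta+\sum_\nu w_\nu\Big)^2\Big)\Big] \tag{2.14}$$

where now $\hat{\boldsymbol m}=(\hat m_1,\dots,\hat m_{M-1},\hat w)$ and $z_\beta=\sum_{m\in\mathbb Z}e^{-\pi R^2\beta(m+\delta)^2/(2L)}$.

#### 2.2.1 Decompactification regime

For the non-compact field with DN or DD b.c. there are no winding sectors and no zero mode. After absorbing a constant into $C_n$, we have

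$$\mathrm{Tr}\,\rho_A^n=\big(C_n\epsilon^{\Delta_n}\big)^M\prod_{k=1}^{n-1}\mathcal D_{k/n}^{-1/2}. \tag{2.15}$$

Assume that all $\sigma_j\in\{0,1\}$. Then $\mathcal D_a$ is an entire function of $a$ with no zeros in $0<\mathrm{Re}\,a<1$, and it is positive on the line $\mathrm{Re}\,a=1/2$. The replica limit of (2.15) is

$$S_A=\frac\pi4\int_{-\infty}^{\infty}\frac{\log\mathcal D_{1/2+i\xi}}{\cosh^2(\pi\xi)}\,d\xi-\frac M6\log\epsilon+M\,C_1' \tag{2.16}$$

where $C_1'=-\partial_n\log C_n|_{n=1}$.

## 3 Entanglement entropies in the annulus

### 3.1 Partition function

#### 3.1.1 Mirror trick

We cut every sheet of the replica surface along $t=0$, which leaves $n$ rectangles $[0,L]\times[0,\beta]$. On each of them the field has a unique real lift $\phi_\nu$ with $\phi_\nu(0,t)=0$. The gluing conditions become

$$\phi_\nu(x,\beta)=\phi_{\nu+\sigma_j}(x,0)+2\pi R\,m_{j,\nu},\qquad x\in I_j,\quad m_j\in\mathbb Z^n . \tag{3.1}$$

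Setting $x=0$ shows that $m_0=0$.

A small loop around the branch point $x_j$ crosses each copy of $I_j$ once, and each copy of $I_{j-1}$ once in the opposite direction. The field has no vortex there, so $\sum_\nu m_{j,\nu}=\sum_\nu m_{j-1,\nu}$. Hence every $m_j$ lies in $\Lambda$.

In the DN case there is no other constraint. In the DD case $\phi_\nu(L,t)=2\pi R(\delta+w_\nu)$ with $w\in\mathbb Z^n$, and (3.1) fixes $m_{M,\nu}=w_\nu-w_{\nu+\sigma_M}$. The winding sectors are therefore labelled by the summation variables of (2.13) and (2.14).

Let $\Phi=n^{-1/2}\sum_\nu e^{-2\pi ik\nu/n}\phi_\nu$, with $1\le k\le n-1$ and $a=k/n$. It satisfies

$$\Phi(x,\beta)-\lambda_j\Phi(x,0)=2\pi R\,\hat m_j(k),\qquad x\in I_j \tag{3.2}$$

and, in the DD case, $\Phi(L,t)=2\pi R\,\hat w(k)$.

A classical solution is harmonic, and its first derivatives are multiplied by $\lambda_j$ across $I_j$. We extend it to $x<0$ by odd reflection and set $z=x+it$ and $f=\partial_z\Phi$. Then $f$ is holomorphic, and

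$$\Phi=\int_{-\bar z}^{z}f(y)\,dy,\qquad \partial_x\Phi=f(z)+f(-\bar z),\qquad\partial_t\Phi=i\big[f(z)-f(-\bar z)\big]. \tag{3.3}$$

The b.c. at $x=L$ and the gluing translate into

$$f(z+2L)=\mp f(z),\qquad f(y+i\beta)=\lambda_jf(y)\quad\text{for } y\in\pm I_j \tag{3.4}$$

with the upper sign for DN and the lower one for DD.

Let $V_a$ be the space of holomorphic functions in the strip that satisfy (3.4) and are locally square integrable up to the edges. This last condition expresses that the action is finite. Appendix A shows that $f_1,\dots,f_M$ is a basis of $V_a$.

#### 3.1.2 Classical term

By (3.3), $J_j(f)$ is the left-hand side of (3.2), and $Q_j(f)=\int_{I_j}\partial_t\Phi(x,\beta)\,dx$. In the DD case we also have $\mathcal A_M(f)=\Phi(L,t)$ and $J_M=(1-\lambda_M)\mathcal A_M$. Thus the solution in a given sector obeys $\mathcal A_j(f)=2\pi R\,\hat{\boldsymbol m}_j(k)$.

Green's identity on the rectangle gives

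$$\int|\nabla\Phi|^2=\int_0^L\Big[\bar\Phi\,\partial_t\Phi\Big]_{t=0}^{t=\beta}dx+\int_0^\beta\bar\Phi\,\partial_x\Phi\Big|_{x=L}dt=\sum_{j=1}^M\overline{\mathcal A_j(f)}\;\mathcal B_j(f). \tag{3.5}$$

In the second step we used $|\lambda_j|=1$, which reduces the first integrand on $I_j$ to $\bar J_j\,\partial_t\Phi(x,\beta)$.

If all the $\mathcal A_j(f)$ vanish, (3.5) forces $f=0$. So $\boldsymbol A$ is invertible and each sector contains exactly one solution. Moreover, (3.5) identifies $\boldsymbol\Omega_a$ with the matrix of the Dirichlet form, which is Hermitian and positive definite. The mode $k$ therefore contributes $\frac{\pi R^2}{2}\hat{\boldsymbol m}^\dagger\boldsymbol\Omega_{k/n}\hat{\boldsymbol m}$ to the action.

The mode $k=0$ has no jumps, because $m_j\in\Lambda$. It vanishes in the DN case. In the DD case it is linear in $x$ and gives the last term in the exponent of (2.14).

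Summing over the sectors and dividing by the classical term of $n$ decoupled copies, we obtain $\Theta_n$.

#### 3.1.3 Quantum term

The fluctuations satisfy homogeneous boundary and gluing conditions, so their contribution is the same in all the sectors. Its dependence on the $x_j$ is contained in $\prod_{k=1}^{n-1}Z_{k/n}^{1/2}$. Here $Z_a>0$ is the partition function of a non-compact complex field obeying $\Phi(x,\beta)=\lambda_j\Phi(x,0)$ on $I_j$.

Let $T(\zeta)$ be the expectation value of the stress tensor of this field, continued to $\mathrm{Re}\,\zeta<0$ by the method of images. The Ward identity reads

$$\partial_{x_j}\log Z_a=\operatorname*{Res}_{\zeta=x_j}T(\zeta)-\operatorname*{Res}_{\zeta=-x_j}T(\zeta). \tag{3.6}$$

In Appendix B we construct the Green function and find

$$T(\zeta)=\frac{a(1-a)}{2(\zeta-e)^2}-\frac{\partial_e\log\mathcal D_a}{\zeta-e}+O(1),\qquad\zeta\to e \tag{3.7}$$

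where $\partial_e$ treats the $2M$ points as independent. Hence $Z_a\mathcal D_a$ does not depend on $x_1,\dots,x_M$.

#### 3.1.4 Correlation functions of twist fields

Combining the two terms, we have $\mathcal K_n=\mathcal N\,\Theta_n\prod_k\mathcal D_{k/n}^{-1/2}$, with $\mathcal N$ independent of the entangling points. We fix $\mathcal N$ by induction on $M$. Appendix C shows that

$$\mathcal D_a\simeq(2x_1)^{a(1-a)}\,\mathcal D_a^\circ,\qquad\Theta_n\to\Theta_n^\circ\qquad\text{as } x_1\to0. \tag{3.8}$$

Since $\frac12\sum_k\frac kn(1-\frac kn)=\Delta_n$, comparison with (2.3) gives $\mathcal N=g_{\rm D}^{1-n}\mathcal N^\circ$.

After $M$ steps the whole segment carries the label $\sigma_M$. The limiting values (C.1) and (C.2) then give $\Theta_n\prod_k\mathcal D_{k/n}^{-1/2}=1$ if $\sigma_M=0$. If $\sigma_M=\pm1$ they give $Z(n\beta)/Z(\beta)^n$, with $Z$ the thermal partition function. These are the exact moments, so $\mathcal N=1$ for $M=0$. Therefore $\mathcal N=R^{M(n-1)/2}$, which establishes (2.12).

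The limiting values of $\mathcal D_a$ are positive and invariant under $a\to1-a$. Since $Z_a=Z_{1-a}>0$, it follows that $\mathcal D_a=\mathcal D_{1-a}>0$ for all positions of the points.

### 3.2 Decompactification regime

For the non-compact field only the quantum term is present, and this gives (2.15). To continue it in $n$ we follow the contour method of [3], which requires control of $\log\mathcal D_a$ at complex $a$. Appendix D shows that $\log\mathcal D_a$ is holomorphic for $0<\mathrm{Re}\,a<1$, and that

$$|\log\mathcal D_a|\le C\,(1+|a|)^4/\gamma\qquad\text{for }\gamma\le\mathrm{Re}\,a\le1-\gamma. \tag{3.9}$$

The symmetry $a\to1-a$ and the reality of $\mathcal D_a$ on $(0,1)$ make $\log\mathcal D_a$ real on the line $\mathrm{Re}\,a=1/2$.

For integer $n\geq 2$ and $0<\gamma<1/n$, we integrate $\pi n[\cot(\pi na)-\cot(\pi a)]\log\mathcal D_a$ around the strip in (3.9). The bracket decays exponentially as $|\mathrm{Im}\,a|\to\infty$, and the two vertical sides contribute equally by symmetry. The residue theorem gives

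$$\sum_{k=1}^{n-1}\log\mathcal D_{k/n}=\mathcal G(n)\equiv i\,n\int_{\gamma-i\infty}^{\gamma+i\infty}\big[\cot(\pi na)-\cot(\pi a)\big]\log\mathcal D_a\,da . \tag{3.10}$$

The integral defines a holomorphic function for $\mathrm{Re}\,n>0$, provided that $0<\gamma<\min\{1,\mathrm{Re}(1/n)\}$.

For $\mathrm{Re}\,n\ge1$ we choose $\gamma=\frac12\mathrm{Re}(1/n)\ge 1/(2|n|^2)$. The contour then stays at distance at least $\gamma$ from all the poles, and the bracket decays like $e^{-2\pi|\mathrm{Im}\,a|}$ uniformly in $n$. By (3.9), $\mathcal G$ is polynomially bounded. Carlson's theorem shows that it is the only continuation of subexponential growth.

Near $n=1$ we take $\gamma=1/2$. Then $\mathcal G(1)=0$ and

$$\mathcal G'(1)=\pi\int_{-\infty}^\infty\frac{(\frac12+i\xi)\log\mathcal D_{1/2+i\xi}}{\cosh^2(\pi\xi)}\,d\xi=\frac\pi2\int_{-\infty}^\infty\frac{\log\mathcal D_{1/2+i\xi}}{\cosh^2(\pi\xi)}\,d\xi .$$

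Inserting this into $S_A=-\partial_n\log\mathrm{Tr}\,\rho_A^n|_{n=1}$ yields (2.16).

## 4 Special cases

In the limit $\beta\to\infty$ we have $E(z)\to s(z)\equiv\frac{2L}\pi\sin\frac{\pi z}{2L}$, and $\vartheta\to1$ in the DN case. The limit can be taken directly in the periods, because (3.4) gives

$$J_j(f)=\sum_{l<j}(\lambda_l-\lambda_j)\int_{I_l}\big[f(y)+f(-y)\big]dy .$$

We write $c(z)=\cos\frac{\pi z}{2L}$ and $F_a(r)={}_2F_1(a,1-a;1;r)$. We also need the period matrix and the theta function of [3],

$$\boldsymbol\tau(r)_{\mu\nu}=\frac{2i}n\sum_{k=1}^{n-1}\sin\frac{\pi k}n\;\frac{F_{k/n}(1-r)}{F_{k/n}(r)}\cos\frac{2\pi k(\mu-\nu)}n,\qquad\Theta(\boldsymbol\tau)=\sum_{\boldsymbol u\in\mathbb Z^{n-1}}e^{i\pi\,\boldsymbol u\cdot\boldsymbol\tau\cdot\boldsymbol u} \tag{4.1}$$

and the ratio $\mathcal R_\eta(r)=\Theta(\eta\boldsymbol\tau(r))/\Theta(\boldsymbol\tau(r))$. These satisfy [3, 7]

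$$\Theta(\boldsymbol\tau(r))^2=\prod_{k=1}^{n-1}F_{k/n}(r),\qquad\mathcal R_\eta(1-r)=\eta^{-(n-1)/2}\,\mathcal R_{1/\eta}(r). \tag{4.2}$$

### 4.1 Mixed b.c.: interval attached to the boundary

Let $A=(0,\ell)$ in the ground state, and $r=\sin^2\frac{\pi\ell}{2L}$. Here $M=1$ and $\Psi(z)=s(z-\ell)^{-a}s(z+\ell)^{a-1}$. The substitution $\xi=s(\ell+y)/s(\ell-y)$ leads to a standard representation of the Legendre function:

$$\int_{-\ell}^\ell s(\ell-y)^{-a}s(\ell+y)^{a-1}dy=\int_0^\infty\frac{\xi^{a-1}\,d\xi}{\sqrt{1+2\xi\cos(\pi\ell/L)+\xi^2}}=\frac{\pi F_a(r)}{\sin\pi a}. \tag{4.3}$$

Hence $J_1(\Psi)=2\pi iF_a(r)$. Likewise $Q_1(\Psi)=i\int_\ell^{2L-\ell}\Psi\,dy$, which is $i$ times (4.3) with $\ell$ replaced by $L-\ell$. We find

$$\mathcal D_a=s(2\ell)^{a(1-a)}F_a(r),\qquad\Omega_a=\frac{F_a(1-r)}{2\sin(\pi a)\,F_a(r)}. \tag{4.4}$$

We parametrise $\Lambda$ by $m_\nu=u_\nu-u_{\nu+1}$ with $u_n=0$. Then $|\hat m|^2=4\sin^2(\pi a)\,|\hat u|^2$, so that $\sum_k\Omega_{k/n}|\hat m(k)|^2=-i\,\boldsymbol u\cdot\boldsymbol\tau(r)\cdot\boldsymbol u$. Therefore

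$$\mathcal K_n=\frac{g_{\rm D}^{1-n}}{s(2\ell)^{\Delta_n}}\;\frac{\Theta\big(R^2\boldsymbol\tau(r)/2\big)}{\Theta\big(\boldsymbol\tau(r)\big)} . \tag{4.5}$$

This is the explicit form of the correlator of $2n$ boundary changing fields to which [11] reduces the problem. Correlators of these fields at generic positions have been studied in [18]. We can test (4.5) in two ways.

As $\ell\to L$, (4.2) turns the prefactor $g_{\rm D}^{1-n}$ into $(R/2)^{(1-n)/2}$. This is the known Neumann value $g_{\rm N}^{1-n}$, which did not enter the derivation.

At $R=1$ and $n=2$, Landen's transformation gives $\mathcal R_{1/2}(r)=\sqrt{1+\sqrt r}$. For $n=3$, Ramanujan's cubic modular equation of degree two [19] states that $\mathcal R_{1/2}(r)=1+p$ when $r=p^2(3+p)/4$. Thus

$$\mathcal R_{1/2}\big|_{n=2}=\sqrt2\,\cos\frac{\pi(L-\ell)}{4L},\qquad\mathcal R_{1/2}\big|_{n=3}=2\cos\frac{\pi(L-\ell)}{3L}.$$

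These are the functions found in [11], where they were also tested on the XX chain.

### 4.2 Mixed b.c.: interval detached from the boundary

Let $A=(u,v)$ in the ground state. As in [7], we define

$$\mathcal P=\frac{s(2u)\,s(2v)\,s(v-u)^2}{s(v+u)^2},\qquad r=\frac{s(v-u)^2}{s(v+u)^2}.$$

A basis of $V_a$ is given by $c\,h$ and $s\,h$. On the real line the modulus of $h$ is

$$\varrho(y)=|s(y-u)\,s(y+v)|^{a-1}\,|s(y+u)\,s(y-v)|^{-a}.$$

Its phase is $1$ on $\pm I_2$, $\pm e^{-i\pi a}$ on $\pm I_1$, and $-1$ on $(-u,u)$. With $\varrho_\pm(y)=\varrho(y)\pm\varrho(-y)$, we introduce the real matrices

$$\mathsf A=\begin{pmatrix}\int_{-u}^u c\,\varrho&\int_{-u}^u s\,\varrho\\[2pt] \int_u^v c\,\varrho_-&\int_u^v s\,\varrho_+\end{pmatrix},\qquad 
\mathsf B=\begin{pmatrix}\int_u^v c\,\varrho_+&\int_u^v s\,\varrho_-\\[2pt] \int_v^L c\,\varrho_-&\int_v^L s\,\varrho_+\end{pmatrix}.$$

In this basis $\boldsymbol A=2i\sin(\pi a)\,U\mathsf A$ and $\boldsymbol B=i\,U\mathsf B$, where $U=\mathrm{diag}(e^{i\pi a},1)$. The quantities entering (2.12) and (2.13) are therefore

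$$\mathcal D_a=\mathcal P^{a(1-a)}\,s(u+v)\,\frac{\sin^2\pi a}{\pi^2}\,\det\mathsf A,\qquad\boldsymbol\Omega_a=\frac{U\,\mathsf B\mathsf A^{-1}U^{-1}}{2\sin\pi a}. \tag{4.6}$$

For $n=2$ the function $\varrho$ is even, so both matrices are diagonal. Using $s(y)$ and $c(y)$ as integration variables, we get complete elliptic integrals:

$$\mathsf A=\pi\,\mathrm{diag}\Big(\frac{F_{1/2}(r_1)}{s(v)},\frac{F_{1/2}(r_2)}{c(u)}\Big),\qquad r_1=\frac{s(u)^2}{s(v)^2},\qquad r_2=1-\frac{c(v)^2}{c(u)^2}.$$

The matrix $\mathsf B$ is obtained by replacing $r_i$ with $1-r_i$. Since $s(u+v)=2s(v)c(u)/(1+\sqrt r)$, we arrive at

$$\mathcal K_2=\frac{R}{\mathcal P^{1/8}}\,\sqrt{\frac{1+\sqrt r}2}\;\,\mathcal R_{R^2/2}(r_1)\,\mathcal R_{R^2/2}(r_2). \tag{4.7}$$

As $v\to u$ this behaves like $(v-u)^{-1/4}$ with unit coefficient, as the bulk normalisation requires.

A stronger test comes from the self-dual radius $R=\sqrt2$. There the DN and DD pairs are related by the $SU(2)$ symmetry [20], up to a shift of $\delta$, so their ground state entropies must coincide. Indeed (4.7) reduces to $\mathcal P^{-1/8}\sqrt{1+\sqrt r}$, which is the Dirichlet result of [7] at that radius. At the same radius the ratio of theta functions in (4.5) equals one for every $n$, as it should.

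### 4.3 Identical b.c.

Consider the DD case with $A=(u,v)$, $|\delta|<1/2$ and $\beta\to\infty$. The bound $\int(\nabla\phi_\nu)^2\ge(\beta/L)\,\phi_\nu(L,t)^2$ shows that only $w=0$ survives in (2.14).

Moving the contour of $\mathcal A_2$ to $i\infty$ gives $\mathcal A_2(h)=0$, and shows that $\mathcal A_2/\kappa_2$ maps $\Psi(y_1,y_2)$ to $h(y_1)$. The remaining periods are Euler integrals, which yield

$$\mathcal D_a=\mathcal P^{a(1-a)}F_a(1-r),\qquad(\boldsymbol\Omega_a)_{11}=\frac{F_a(r)}{\sin(\pi a)\,F_a(1-r)}.$$

Proceeding as in Sec. 4.1, we obtain

$$\mathcal K_n=R^{n-1}\,\mathcal P^{-\Delta_n}\,\mathcal R_{R^2}(1-r)=\mathcal P^{-\Delta_n}\,\mathcal R_{1/R^2}(r).$$

This is the main result of [7], including its normalisation.

For $A=(0,\ell)$ at finite $\beta$, the function $\Psi$ is the differential in Eq. (2.18) of [9]. In terms of the periods $A_k$ and $B_k$ of that paper, $\mathcal D_{k/n}=E(2\ell)^{a(1-a)}A_k$ and $\Omega_{k/n}=-2iB_k/A_k$. Then (2.12) reproduces its Eqs. (2.13) and (2.16), with chemical potential $-\pi R^2\delta/L$.

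## 5 Conclusions

We have determined the twist field correlators of the compact boson on a segment for any number of entangling points, any temperature and any pair of Dirichlet or Neumann b.c. The result (2.12) gives the integer Rényi entropies and the moments of the partial transpose in terms of $M\times M$ matrices of one-dimensional integrals. For mixed b.c. it leads to the explicit expressions (4.5)–(4.7). For the non-compact field with at least one Dirichlet end, the entanglement entropy is given by (2.16).

We have not continued $\Theta_n$ in $n$, so at finite radius our results concern integer $n$ only. Nor have we treated the conformal b.c. that break both $U(1)$ symmetries. All our checks are analytic, and a comparison with XXZ and harmonic chains with mixed b.c. would be a useful next step.

## A Holomorphic differentials

Both $E$ and $\vartheta$ are multiplied by $-q^{-1}e^{-i\pi z/L}$ under $z\to z+i\beta$. The function $E$ is positive on the line $\mathrm{Re}\,z=L$, and $\log E(z+2L)=\log E(z)-i\pi$ in the strip. It follows that, for real $y$ with $0<|y|<2L$,

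$$\log E(y+i\beta)-\log E(y)=-\log q-\frac{i\pi(y-L)}L-2\pi i\,\mathbf 1_{y<0}.$$

Since $\sum_ep_e=M$, we find $h(z+2L)=(-1)^Mh(z)$ and

$$\frac{h(y+i\beta)}{h(y)}=(-q)^M\,e^{i\pi(My-\sum_ep_ee)/L}\;e^{2\pi i\sum_{e>y}p_e}. \tag{A.1}$$

We have $p_l\equiv a(\sigma_{l-1}-\sigma_l)$ modulo integers, and the exponents at $\pm x_l$ add up to one. So the last factor in (A.1) equals $\lambda_j/\lambda_M$ for $y\in\pm I_j$.

Under $y_1\to y_1+i\beta$, the remaining factors of $\Psi$ are multiplied by $(-q)^{-M}e^{-i\pi(My_1-X)/L}$. By the definition of $X$, the product of this factor with (A.1) is $\lambda_j$. Under $y_1\to y_1+2L$ the total sign is $-1$ for DN and $+1$ for DD. Thus $\Psi$ belongs to $V_a$ in each of its variables.

Conversely, let $f\in V_a$. The gluing condition shows that $f/h$ is single valued around each $e$, and square integrability makes it holomorphic there. So $f/h$ is an entire theta function of order $M$, and $\dim V_a=M$.

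The functions $f_l$ satisfy $f_l(b_j)=\delta_{jl}$, hence they form a basis. An antisymmetric element of $V_a^{\otimes M}$ is proportional to $\det[f_l(y_j)]$, and the constant for $\Psi$ follows by setting $y=b$.

These arguments also hold for complex $a$ with $0<\mathrm{Re}\,a<1$. The paths in all the $\mathcal A_j$ can be pushed into the strip, away from the branch points. We do so in what follows.

## B Green function in the presence of twist fields

Let $G(z,\zeta)=-\langle\partial\Phi(z)\,\partial\bar\Phi(\zeta)\rangle$, with the complex field normalised so that

$$G(z,\zeta)=\frac1{(z-\zeta)^2}+T(\zeta)+O(z-\zeta).$$

We extend $G$ in $z$ by reflection, as in Sec. 3.1.1. It satisfies the conditions that define $V_a$, apart from the double pole at $z=\zeta$. All its periods $\mathcal A_j$ vanish, because the fluctuations have no jumps and vanish on the Dirichlet boundaries. Since $\boldsymbol A$ is invertible, these properties determine $G$.

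To construct it, we set $y_0=z$ and consider

$$\Xi=\frac{\vartheta\big(\sum_{j=0}^My_j-\zeta-X\big)}{h(\zeta)}\prod_{0\le j<l\le M}E(y_l-y_j)\prod_{j=0}^M\frac{h(y_j)}{E(y_j-\zeta)}. \tag{B.1}$$

By the computation of Appendix A, $\Xi$ satisfies (3.4) in each $y_j$. As a function of $z$, it has a simple pole at $\zeta$ with residue $\Psi(y_1,\dots,y_M)$. We define

$$N(z,\zeta)=\frac{(\mathcal A_1\otimes\dots\otimes\mathcal A_M)\,\Xi}{(\mathcal A_1\otimes\dots\otimes\mathcal A_M)\,\Psi}$$

where the periods act on $y_1,\dots,y_M$ along paths that avoid $\zeta$.

The function $N$ has unit residue at $z=\zeta$. Its periods $\mathcal A_j$ in $z$ vanish, because $\Xi$ is antisymmetric under the exchange of $y_0$ and $y_j$. Therefore $G=\partial_\zeta N$.

Next we set

$$Y=\sum_{j\ge1}y_j-X,\qquad\psi(z)=\sum_{j\ge1}\log E(z-y_j)+\log h(z).$$

With $\varepsilon=z-\zeta$, we have

$$\frac\Xi\Psi=\frac{e^{\psi(z)-\psi(\zeta)}}{E(\varepsilon)}\,\frac{\vartheta(Y+\varepsilon)}{\vartheta(Y)}=\frac1\varepsilon+\Big(\psi'+\frac{\vartheta'}\vartheta\Big)+\varepsilon\Big(\frac{\psi''+\psi'^2}2+\psi'\frac{\vartheta'}\vartheta+\chi\Big)+O(\varepsilon^2).$$

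Here $\psi$ is evaluated at $\zeta$, $\vartheta$ is evaluated at $Y$, and $\chi$ does not depend on $\zeta$. Differentiating in $\zeta$ at fixed $z$ gives

$$T(\zeta)=\Big[\!\!\Big[\,\frac{\psi''-\psi'^2}2-\psi'\,\frac{\vartheta'}\vartheta-\chi\,\Big]\!\!\Big],\qquad[\![O]\!]\equiv\frac{(\mathcal A_1\otimes\dots\otimes\mathcal A_M)(O\Psi)}{(\mathcal A_1\otimes\dots\otimes\mathcal A_M)\Psi}. \tag{B.2}$$

Near a branch point $e$, the function $\psi'$ equals $-p_e/(\zeta-e)$ plus a regular term. The paths stay away from $e$, so we may expand under the integrals. The double pole of $T$ has coefficient $p_e(1-p_e)/2=a(1-a)/2$, and the residue is

$$p_e\,\Big[\!\!\Big[\,\sum_{j\ge1}\frac{E'}E(e-y_j)-\sum_{e'\ne e}p_{e'}\frac{E'}E(e-e')+\frac{\vartheta'}\vartheta(Y)\,\Big]\!\!\Big].$$

The first and third terms add up to $-[\![\partial_e\log\Psi]\!]$, because $\partial_eY=-p_e$. The second is minus the logarithmic derivative of the product over pairs in (2.11). The residue is thus $-\partial_e\log\mathcal D_a$, which proves (3.7).

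## C Limiting regimes

We derive (3.8), leaving aside at first the DD case with $M=1$.

As $x_1\to0$, we have $h\to h^\circ/E$ and $X\to X^\circ$ on the deformed paths. The two arcs that define $J_1$ form a loop around the origin, so $\mathcal A_1/\kappa_1$ becomes the residue at $y_1=0$. At this point the factors $E(y_l-y_1)$ in $\Psi$ cancel the factors $1/E(y_l)$ coming from $h(y_l)$. The residue is therefore

$$h^\circ(0)\,\Psi^\circ(y_2,\dots,y_M),\qquad h^\circ(0)=\prod_{j>1}\frac{e^{-i\pi p_j}}{E(x_j)}.$$

The factors of (2.11) that involve $\pm x_1$ tend to $(2x_1)^{a(1-a)}\prod_{j>1}E(x_j)$. The phase in (2.11) exceeds that of $\mathcal D_a^\circ$ by $\pi\sum_{j>1}p_j$. Multiplying these contributions gives the first relation in (3.8).

In the limit, the elements of $V_a$ may have a simple pole at the origin, and those without it form $V_a^\circ$. All the periods except $\mathcal B_1$ converge. The limit of $\boldsymbol A$ is invertible, since $\mathcal A_1$ measures the residue and the other $\mathcal A_j$ are independent on $V_a^\circ$. So the rows $j\ge2$ of $\boldsymbol\Omega_a$ converge, and its lower block tends to $\boldsymbol\Omega_a^\circ$. By Hermiticity the off-diagonal entries of the first row converge as well.

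If $\mathcal A_1(f)=1$, then $f(y)\simeq1/(2\pi i\lambda_1y)$ for $x_1\ll|y|\ll x_2$. Hence

$$(\boldsymbol\Omega_a)_{11}=\frac1\pi\log\frac1{x_1}+O(1).$$

It follows that $\boldsymbol\Omega_a$ is bounded below by a fixed positive matrix, and the limit of $\Theta_n$ can be taken term by term. Only $m_1=0$ survives, which gives the second relation in (3.8). At the last step of the DN case we are left with $\mathcal D_a^\circ=\theta_4(\pi a\sigma_M)/\theta_4(0)$ and $\Theta_n^\circ=1$.

In the DD case with $M=1$, we have $\Psi(y)\to E(y-2La\sigma_1)/E(y)$, and there are two possibilities.

- If $\sigma_1=0$, then $\Psi\to1$. This gives $\mathcal D_a^\circ=1$ and $\Omega_a\to\beta/L$, so the sum in (2.14) tends to $z_\beta^n$.
- If $\sigma_1=\pm1$, then $(1-\lambda_1)\mathcal A_1=J_1$ is again a residue, which gives $\mathcal D_a^\circ=\theta_1(\pi a)/[\theta_1'(0)\sin\pi a]$. Now $\Omega_a$ diverges logarithmically, so only the terms with all the $w_\nu$ equal survive.

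By the product expansions of the Jacobi functions, the values reached at $M=0$ are in all cases

$$\mathcal D_a=\prod_\omega\frac{(1-\lambda_Me^{-\beta\omega})(1-\lambda_M^{-1}e^{-\beta\omega})}{(1-e^{-\beta\omega})^2} \tag{C.1}$$

$$\Theta_n=\begin{cases}z_{n\beta}/z_\beta^{\,n}&\text{DD with }\sigma_M\ne0\\ 1&\text{otherwise.}\end{cases} \tag{C.2}$$

Here $\omega$ runs over the frequencies $\pi(m-\frac12)/L$ for DN and $\pi m/L$ for DD, with $m\ge1$. For $\sigma_M\ne0$, (C.1) gives

$$\prod_{k=1}^{n-1}\mathcal D_{k/n}^{-1/2}=\prod_\omega\frac{(1-e^{-\beta\omega})^n}{1-e^{-n\beta\omega}}$$

which is the oscillator part of $Z(n\beta)/Z(\beta)^n$.

## D Analytic properties of the determinant

Let all $\sigma_j\in\{0,1\}$, and set $\lambda=e^{2\pi ia}$. The following argument is a continuum version of the uncertainty bound on the correlation matrices of a Gaussian state [21].

Suppose that $\mathcal D_a=0$ for some $a$ with $0<\mathrm{Re}\,a<1$. Then some non-zero $f\in V_a$ has $\mathcal A_j(f)=0$ for all $j$. By (3.3), it defines a non-zero harmonic function $\Phi$ with finite energy and homogeneous b.c. Both $\Phi$ and $\dot\Phi=\partial_t\Phi$ are multiplied by $\lambda$ between $t=0$ and $t=\beta$ on $A$, and by $1$ on its complement.

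Let $\omega=\sqrt{-\partial_x^2}>0$ on $(0,L)$ with the given b.c. We define

$$\Phi_\pm=\Phi(\cdot,\beta)\pm\Phi(\cdot,0),\qquad\dot\Phi_\pm=\dot\Phi(\cdot,\beta)\pm\dot\Phi(\cdot,0).$$

Solving the Laplace equation mode by mode gives

$$\dot\Phi_-=\omega\tanh(\beta\omega/2)\,\Phi_+,\qquad\dot\Phi_+=\omega\coth(\beta\omega/2)\,\Phi_- . \tag{D.1}$$

Both $\Phi_-$ and $\dot\Phi_-$ vanish outside $A$. Set $\Upsilon=\int_A\bar\Phi\,\dot\Phi\,dx$ at $t=0$, which converges because $\Phi$ is continuous and $\dot\Phi$ is integrable. The scalar products on $(0,L)$ are then

$$(\Phi_+,\dot\Phi_-)=(\bar\lambda+1)(\lambda-1)\Upsilon,\qquad(\Phi_-,\dot\Phi_+)=(\bar\lambda-1)(\lambda+1)\Upsilon,\qquad(\Phi_-,\dot\Phi_-)=|\lambda-1|^2\,\Upsilon .$$

By (D.1), the first two are non-negative and not both zero. Their sum is $2(|\lambda|^2-1)\Upsilon$, so $\Upsilon$ is real and non-zero. The reality of the first one then forces $\lambda$ to be real.

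The Cauchy–Schwarz inequality for the positive operator $\omega\tanh(\beta\omega/2)$, together with $\tanh\le\coth$, gives

$$|(\Phi_-,\dot\Phi_-)|^2\le(\Phi_+,\dot\Phi_-)\,(\Phi_-,\dot\Phi_+).$$

This means $|\lambda-1|\le|\lambda+1|$, so $\lambda>0$. That is impossible for $0<\mathrm{Re}\,a<1$, and therefore $\mathcal D_a$ has no zeros in the strip.

With the paths kept away from the branch points, (2.11) defines an entire function of $a$. It is bounded by $e^{C(1+|a|^2)}$, because its exponents are at most quadratic in $a$ and the argument of $\vartheta$ is linear in $a$. By Hadamard's theorem, its non-zero zeros $a_i$ satisfy $\sum_i|a_i|^{-3}<\infty$, and

$$\partial_a\log\mathcal D_a=\frac{\alpha_{-1}}a+\alpha_0+\alpha_1a+\sum_i\frac{a^2}{a_i^2\,(a-a_i)}$$

for some constants $\alpha_{-1},\alpha_0,\alpha_1$.

For $\gamma\le\mathrm{Re}\,a\le1-\gamma$ we have $|a-a_i|\ge\gamma$. If $|a_i|\ge2|a|$ we also have $|a-a_i|\ge|a_i|/2$. Hence $|\partial_a\log\mathcal D_a|\le C(1+|a|)^3/\gamma$, and integrating from $a=1/2$ gives (3.9).
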